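# Every set can be forced into the implicitly constructible universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamkins and Leahy asked whether an arbitrary set can be put into the implicitly constructible universe Imp of a forcing extension. We prove in ZFC that this can always be done by ccc forcing. We also prove that $V=\mathrm{Imp}$ is consistent with a supercompact cardinal. The method settles a problem of Carl, Schlicht and Welch on recognizable sets. It also gives a good $\Sigma_1(\omega_2)$-wellordering of $\mathcal P(\omega_2)$ in the presence of supercompact cardinals.

## 1. Introduction

A subset of a transitive set $X$ is *implicitly definable* over $X$ if it is the only predicate satisfying some first-order sentence over $(X,\in)$, with parameters. Iterating this notion in place of Gödel's definable power set gives a hierarchy of transitive sets $\mathrm{Imp}_\alpha$. Their union Imp is an inner model of ZF with $L\subseteq\mathrm{Imp}\subseteq\mathrm{HOD}$. Hamkins and Leahy [HL] introduced this model and asked:

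> Can we put arbitrary sets into the Imp of a suitable forcing extension?

They also asked which large cardinals Imp can accommodate. For HOD one answers such questions by coding into the continuum function, but an implicit definition has no way of reading that function.

A set of ordinals $y$ is *recognizable* if it is the only subset of some ordinal that satisfies, in $L[y]$, a given $\Sigma_1$-formula with ordinal parameters. The *recognizable closure* consists of the sets of ordinals constructible from a recognizable set [CSW]. It is contained in Imp.

### Previous results

Hamkins and Leahy forced $\mathrm{Imp}\ne L$ over $L$, and observed with Fuchs and Magidor that $0^\#\in\mathrm{Imp}$ if it exists. Groszek and Hamkins [GH], also forcing over $L$, obtained models of $\mathrm{Imp}\models\neg\mathrm{CH}$, of $\mathrm{Imp}\neq\mathrm{HOD}$, and of $\mathrm{Imp}^{\mathrm{Imp}}\ne\mathrm{Imp}$.

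Carl, Schlicht and Welch [CSW] showed that recognizable sets reach the level of a Woodin cardinal. Let $M^\infty$ be obtained by iterating the least measure of $M_1$ through the ordinals. Assuming a measurable cardinal above a Woodin cardinal, they proved that the recognizable closure, formed using only subsets of a countable ordinal, agrees with $M^\infty$. They left open whether this extends to subsets of arbitrary cardinals. To my knowledge, no earlier method puts an arbitrary real into Imp.

### New results

**Theorem A.** *Let $\mu$ be regular with $\mu^\omega=\mu$, let $\kappa=\mu^+$, and let $A\subseteq\kappa$. There is a ccc poset of size $\kappa$ whose extensions have the form $V[y]$, where $y\subseteq\kappa$ and:*

1. *$y$ is implicitly definable over $L_\kappa$ without parameters;*
2. *$A$ and all reals of $V[y]$ belong to $L[y]$.*

*Moreover $y$ is recognizable, $\{A\}$ is $\Sigma_1(\kappa)$-definable, and $L[y]\subseteq\mathrm{Imp}$ in $V[y]$.*

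Every set is coded by such an $A$, so the answer to the question of Hamkins and Leahy is yes.

Under CH we may take $\kappa=\omega_2$. Thus small forcing can put *all* reals into the recognizable closure for subsets of $\omega_2$, whereas $M^\infty$ has only countably many reals. So the theorem of [CSW] does not extend to $\omega_2$, under any large cardinal hypothesis preserved by small forcing.

Let I3 be the statement that there is a nontrivial elementary embedding $V_\delta\to V_\delta$ for some limit ordinal $\delta$.

**Theorem B.** *Suppose I3 fails in every set-forcing extension. Then there is a class-forcing extension satisfying $\mathrm{ZFC}+V=\mathrm{Imp}$ in which all supercompact cardinals remain supercompact. Consequently, if a supercompact cardinal is consistent, it is consistent with $V=\mathrm{Imp}$.*

A wellordering is a *good $\Sigma_1(\kappa)$-wellordering* if the set of its proper initial segments is $\Sigma_1$-definable from $\kappa$. Good wellorderings were known in canonical models up to $M_1$ [LS, LSS, Sc]. The $\Sigma_1$-wellorderings forced over arbitrary models in [HoL] need a subset of $\kappa$ as a parameter. As a by-product we answer Question 3 of [LS].

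**Theorem C.** *Assume $2^{\omega_n}=\omega_{n+1}$ for $n\le2$. There is a cofinality-preserving poset of size $\omega_3$ that forces a good $\Sigma_1(\omega_2)$-wellordering of $\mathcal P(\omega_2)$. Hence such a wellordering is consistent with a supercompact cardinal.*

At $\omega_1$ this is impossible if there is a measurable cardinal above a Woodin cardinal [LSS].

### The method

The strategy resembles an argument of Lücke and Schlicht [LS]. They show that the measure $U$ of $L[U]$ is the only object passing a certain $\Sigma_1(\kappa)$ test. Any other candidate is connected to $U$ by an embedding, and the cardinal $\kappa$ forces that embedding to be trivial.

We carry out our argument without inner model theory. Forcing arranges that every candidate embeds into the intended object, and a Jónsson function on $\kappa$ makes the embedding the identity.

The main new ingredient is a large family of $\Sigma_1(\kappa)$-statements that can be switched on independently over an arbitrary ground model (Theorem 4.3). They assert the existence of long chains in reduced powers of digraphs that omit prescribed tournaments. Omitting an antichain of tournaments is an idea of Henson [He]. Excluding long chains by an isomorphism of names goes back to Kunen [K1]; see also Farah and Shelah [FS]. Coding a set together with the witnesses to its own coding is in the spirit of Harrington [Ha].

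## 2. Certified sets

We work in ZFC. Call a set of ordinals $y$ *certified from $P$* if there is a $\Sigma_1$-formula $\varphi$ such that $y$ is the only set satisfying $\varphi(y,P)$, and moreover $P\in L[y]$ and $L[y]\models\varphi(y,P)$. A set certified from ordinals is recognizable.

**Lemma 2.1.** *If $y\subseteq\kappa$ is certified from $P\in\mathrm{Imp}$, then $L[y]\subseteq\mathrm{Imp}$.*

*Proof.* Choose a limit $\gamma>\kappa$ with $P\in L_\gamma[y]\models\varphi(y,P)$. By upward absoluteness, no other subset of $\kappa$ has this property.

Use the ramified language for $L_\gamma[\,\cdot\,]$. This language belongs to $L$, and for each $x\subseteq\kappa$ the values $\tau^x$ of its terms are the elements of $L_\gamma[x]$. The set $\mathrm{Th}(x)$ of its true sentences is the unique solution of a well-founded recursion whose clauses are first-order in $x$ and constructible parameters. The relation
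$$\mathrm{Val}(x)=\{(\tau,a):a\in\mathrm{trcl}(\{P\}),\ \tau^x=a\}$$
is determined from $\mathrm{Th}(x)$ by a first-order $\in$-recursion on $a$.

So $(y,\mathrm{Th}(y),\mathrm{Val}(y))$ is the only triple $(x,T,W)$ such that $x\subseteq\kappa$, the sets $T,W$ solve these recursions, and $\varphi(\dot x,\tau)\in T$ for some $(\tau,P)\in W$. This is an implicit definition over $\mathrm{Imp}_\beta$ for a sufficiently large limit $\beta$. Hence $y\in\mathrm{Imp}$. ∎

## 3. Tournaments

A *graph* is a set with an irreflexive asymmetric relation $\to$. It is a *tournament* if any two points are joined by an edge. A linear order is regarded as a graph, with $x\to y$ iff $x<y$. An *embedding* is an isomorphism onto an induced subgraph. We write $F\sqsubseteq T$ if $F$ results from $T$ by deleting some edges, possibly none.

For a graph $F$ and linear orders $\Lambda,\Lambda'$, let $\Lambda+F[\Lambda']$ be the following graph on $\Lambda\sqcup(F\times\Lambda')$. The set $\Lambda$ keeps its order, and each point of $\Lambda$ sends an edge to each point of $F\times\Lambda'$. Further, $(v,x)\to(w,y)$ iff either $v\to w$, or $v=w$ and $x<y$.

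A *cycle system* is a nonempty linear order $X$ with a symmetric adjacency relation such that:

- every connected component is a finite cycle of length at least 5;
- at least 7 points lie between any two adjacent points.

Let $\hat X$ be the tournament obtained from the order by reversing the edges between adjacent points.

For $k<\omega$, let $Z_k=\{0,\dots,2k+16\}$, with $i,j$ adjacent iff $|i-j|\in\{k+8,k+9\}$. This is a cycle system consisting of one cycle of length $2k+17$.

**Lemma 3.1.** *Let $X,X'$ be cycle systems, let $F\sqsubseteq\hat X'$, and suppose $\hat X$ embeds into $\Lambda+F[\Lambda']$. Then there is an embedding $\psi:\hat X\to F$ that is strictly increasing and maps each cycle of $X$ onto a cycle of $X'$.*

*Proof.* If $x,x'$ are adjacent and $z$ lies between them and is adjacent to neither, then $\{x,z,x'\}$ is a cyclic triangle. So an adjacent pair lies in at least 5 cyclic triangles. Every cyclic triangle contains an adjacent pair, so a nonadjacent pair lies in at most 4.

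In $\Lambda+F[\Lambda']$, the vertices of a cyclic triangle lie outside $\Lambda$ and have distinct first coordinates. Taking first coordinates in the given embedding therefore defines a map $\psi:X\to X'$ that is injective on each cyclic triangle.

Suppose $x<y$ and $\psi(x)=\psi(y)$. Then $x,y$ are not adjacent, and
$$\psi(z)\ne\psi(x)\ \text{ implies }\ (z\to x\iff z\to y).\tag{1}$$
Since there are no 4-cycles, $x$ has a neighbour $x'$ that is not adjacent to $y$. As $\psi(x')\neq\psi(x)$, (1) excludes both $x'<x$ and $x'>y$. So $x<x'<y$. Choose $z$ between $x$ and $x'$ adjacent to none of $x,x',y$. Then $\psi(z)\ne\psi(x)$ and $x\to z\to y$, contradicting (1).

Thus $\psi$ embeds $\hat X$ into $F$, and hence into $\hat X'$. By counting triangles, $\psi$ preserves adjacency. It therefore maps the two neighbours of $x$ onto the two neighbours of $\psi(x)$. So it maps cycles onto cycles and preserves nonadjacency. It follows that it preserves the order. ∎

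Consider structures $\mathfrak A=(W,<,R_0,R_1,\dots)$, where $<$ is a linear order on an infinite set and the $R_k$ are finitary relations. Call $\mathfrak A$ *rigid* if the identity is the only strictly increasing map $W\to W$ that sends each $R_k$ into itself.

Through Section 5 we work in one of two cases:

- **(I)** $\theta=\omega$ and $\mathfrak A=\emptyset$.
- **(II)** $\theta=\lambda^+=2^\lambda$, and $\mathfrak A\in H(\theta)$ is a rigid structure of size $\lambda$.

In both cases $|H(\theta)|=\theta^{<\theta}=\theta$. Only Theorem B needs case (II).

**Lemma 3.2.** *There are a set $M\subseteq H(\theta)$, a surjection $\ell:M\to H(\theta)\setminus\{\emptyset\}$, and tournaments $T_m\in H(\theta)$ for $m\in M$, each containing a cyclic triangle, such that*

**(R)** *if $F\sqsubseteq T_m$ and $T_n$ embeds into some $\Lambda+F[\Lambda']$, then $n=m$ and $F=T_m$.*

*The map $m\mapsto(\ell(m),T_m)$ is $\Sigma_1$-definable from $\mathfrak A$, and is absolute between models with the same $H(\theta)$. In case (I) it is recursive.*

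*Proof.* In case (I), let $M=\omega$ and $T_m=\hat Z_m$, and let $\ell$ be a recursive surjection. In the situation of (R), Lemma 3.1 gives $n=m$ and $\psi=\mathrm{id}$, so $F=T_m$.

In case (II), let $M$ be the set of relations $m\subseteq W^2$ that are isomorphic, on their field, to $(\mathrm{trcl}(\{x\}),\in)$ for some $x\neq\emptyset$. Put $\ell(m)=x$.

Expand $\mathfrak A$ by $m$ and $W^2\setminus m$. Replace each relation by finitely many relations consisting of nondecreasing tuples, one for each permutation of its coordinates. Pad tuples by repeating their last entry, and insert empty relations into the list where needed. In this way we obtain, uniformly in $m$, sets $R^m_k$ ($k\ge1$) of nondecreasing tuples of length $2k+17$. By rigidity, a strictly increasing $\pi:W\to W$ sends every $R^n_k$ into $R^m_k$ only if $\pi=\mathrm{id}$ and $n=m$. Let $R_0^m$ consist of the constant 17-tuples $\bar w$, for $w\in W$.

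Let $X_m=\{(k,t,j):t\in R^m_k,\ j\in Z_k\}$. For fixed $(k,t)$, give these points the adjacency relation of $Z_k$. Put $(k,t,j)$ in the *block* of $t_j\in W$, and order the blocks as in $W$. The block of $w$ begins with $(0,\bar w,0)$ and ends with $(0,\bar w,1),\dots,(0,\bar w,16)$. Its other points lie in between, in lexicographic order. Each copy of $Z_k$ keeps its own order, so $X_m$ is a cycle system. Put $T_m=\hat X_m$.

In the situation of (R), take $\psi:X_n\to X_m$ from Lemma 3.1. Its action on the 17-cycles induces a strictly increasing $\pi:W\to W$. Each block is the convex hull of its 17-cycle, so $\psi$ maps the block of $w$ into the block of $\pi(w)$. Hence $\psi(k,t,j)=(k,\pi\circ t,j)$. It follows that $\pi=\mathrm{id}$, $n=m$, $\psi=\mathrm{id}$ and $F=T_m$. ∎

Let $S\subseteq M$.

- A graph is *$S$-free* if no $T_m$ with $m\in S$ embeds into it.
- An *$S$-piece* is a graph of size $<\theta$ that embeds into some $\Lambda+F[\Lambda']$, where $F\sqsubseteq T_m$ and either $m\notin S$ or $F\ne T_m$.
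- An *$S$-graph* is a graph on $\theta$ that is covered by sets $K_\nu$ ($\nu<\theta$) with the following properties, where $K_{<\nu}=\bigcup_{\eta<\nu}K_\eta$. Each $K_\nu$ induces an $S$-piece. Each $K_\nu\cap K_{<\nu}$ induces a linear order. There are no edges between $K_\nu\setminus K_{<\nu}$ and $K_{<\nu}\setminus K_\nu$.

By (R), $S$-pieces are $S$-free. Every linear order of size $<\theta$ is an $S$-piece. The point of $S$-graphs is that their $S$-freeness has a $\Sigma_1$ witness.

**Lemma 3.3.** *Every $S$-graph is $S$-free. There is an $S$-graph $D_S$ with the following extension property: if $K$ is an $S$-piece and $K'\subseteq K$ induces a linear order, then every embedding $K'\to D_S$ extends to an embedding $K\to D_S$.*

*Proof.* Let $T$ be a tournament inside an $S$-graph, and fix a cyclic triangle in $T$. Let $\nu$ be least such that $K_{<\nu+1}$ contains the triangle. If $T$ meets $K_\eta\setminus K_{<\eta}$, then $T\cap K_{<\eta+1}\subseteq K_\eta$, and so $T\cap K_{<\eta}$ is linear. This happens for $\eta=\nu$ and cannot happen for $\eta>\nu$. Hence $T\subseteq K_\nu$, which proves the first assertion.

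Fix an enumeration of $H(\theta)$ of length $\theta$ in which every element appears cofinally often. Build an increasing continuous sequence of graphs on ordinals below $\theta$. Suppose the $\nu$-th entry is $(K,K',e)$, where $K,K'$ are as in the statement and $e$ embeds $K'$ into the current graph. Then attach a copy of $K$ along $e$, using fresh vertices for $K\setminus K'$ and adding no other edges. Let $K_\nu$ be this copy. At all other steps let $K_\nu=\emptyset$. Since $\theta$ is regular, the union $D_S$ is as required. ∎

We use the same enumeration, also for choosing the fresh vertices, in all extensions with the same $H(\theta)$. Then $S\mapsto D_S$ is absolute. In case (I) we use a recursive enumeration, so $D_S$ is uniformly arithmetical in $S$.

## 4. Adding some chains but not others

Fix a regular $\mu$ with $\mu^\theta=\mu$, and put $\kappa=\mu^+$. For a graph $E$ on $\theta$ and $z,z'\in{}^\theta\theta$, write $z\to^*z'$ if $z(n)\to z'(n)$ in $E$ for all sufficiently large $n<\theta$. A *chain for $E$* is a sequence $\langle z_\alpha:\alpha<\kappa\rangle$ such that $z_\alpha\to^*z_\beta$ whenever $\alpha<\beta$.

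Let $\mathbb C(J)$ be the poset of partial functions $J\to2$ of size $<\theta$. A *frame* $\mathcal F$ consists of sets $J$ and $I$ together with, for each $i\in I$, a graph $\Gamma_i$ and a nice $\mathbb C(J)$-name $\dot S_i$ for a subset of $M$. The frame is *linear* if every $\Gamma_i$ is a linear order.

A condition $p\in\mathbb P(\mathcal F)$ consists of:

- a *Cohen part* $g^p\in\mathbb C(J)$ and a set $I^p\in[I]^{<\theta}$;
- for each $i\in I^p$, an ordinal $N_i^p<\theta$, a set $u^p_i\in[\Gamma_i]^{<\theta}$, and functions $s^p_{i,x}:N^p_i\to\theta$ for $x\in u_i^p$.

Put $u_i^p=\emptyset$ for $i\notin I^p$. We let $q\le p$ if all these data of $q$ extend those of $p$ and, whenever $i\in I^p$ and $N^p_i\le n<N^q_i$,
$$g^q\Vdash\text{“}x\mapsto s^q_{i,x}(n)\text{ embeds }\Gamma_i{\restriction}u^p_i\text{ into }D_{\dot S_i}\text{”.}$$
We will use the following observation.

**(★)** The set of conditions does not depend on the edges of the $\Gamma_i$. Whether $q\le p$ depends only on the edges inside the sets $u_i^p$.

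**Lemma 4.1.** *The coordinatewise union of a directed set of fewer than $\theta$ conditions is a lower bound. The poset $\mathbb P(\mathcal F)$ is $\theta^+$-Knaster and $\kappa$-Knaster. In particular, it preserves cofinalities and $H(\theta)$.*

*Proof.* The first assertion follows directly from the definition. If two conditions have the same Cohen bits, lengths $N_i$ and functions $s_{i,x}$ wherever both are defined, then their union extends both, since no length increases. Now apply the $\Delta$-system lemma, using $\theta^{<\theta}=\theta$ and $\mu^{<\theta}=\mu$. ∎

A *subframe* $\mathcal F'$ is given by $J'\subseteq J$, $I'\subseteq I$ and induced subgraphs $\Gamma'_i\subseteq\Gamma_i$, such that $\dot S_i$ is a $\mathbb C(J')$-name for every $i\in I'$. Then $\mathbb P(\mathcal F')$ is a suborder of $\mathbb P(\mathcal F)$. The natural restriction $p\mapsto p{\restriction}\mathcal F'$ preserves the order, and $p\le p{\restriction}\mathcal F'$. We say that $\mathcal F'$ *carries* a condition or nice name if all conditions involved lie in $\mathbb P(\mathcal F')$.

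Call $p$ *good* if $g^p$ forces, for every $i\in I$, that all induced subgraphs of $\Gamma_i$ of size $<\theta$ are $\dot S_i$-pieces. In a linear frame every condition is good.

**Lemma 4.2.** *Let $\mathcal F'$ be a linear subframe of $\mathcal F$. If $p$ is good and $q\le p{\restriction}\mathcal F'$ in $\mathbb P(\mathcal F')$, then there is $r\le p,q$ with $u^r_i=u_i^p\cup u_i^q$ for all $i$. Hence, if a generic $G\subseteq\mathbb P(\mathcal F)$ contains a good condition, then $G\cap\mathbb P(\mathcal F')$ is generic for $\mathbb P(\mathcal F')$.*

*Proof.* Let $i\in I^p\cap I'$ and $N^p_i\le n<N^q_i$. The Cohen condition $g^p\cup g^q$ forces that $x\mapsto s^q_{i,x}(n)$ embeds the linear order $u^p_i\cap\Gamma'_i$ into $D_{\dot S_i}$. By goodness and Lemma 3.3, it forces that this map extends to an embedding of $\Gamma_i{\restriction}u^p_i$.

By closure, choose $g\le g^p\cup g^q$ deciding such an extension for all these pairs $(i,n)$. Use the decided values to lengthen $s^p_{i,x}$ to $N^q_i$ for $x\in u_i^p\setminus\Gamma_i'$. Together with $g$ and the remaining data of $p$ and $q$, this defines $r$. The last assertion follows by density. ∎

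**Theorem 4.3.** *Let $\mathcal F$ be a frame with $\Gamma_i=(\kappa,<)$ for all $i$, and let $G$ be $\mathbb P(\mathcal F)$-generic. Put $S_i=\dot S_i^G$ and $z_{i,\xi}=\bigcup_{p\in G}s^p_{i,\xi}$. The following hold in $V[G]$.*

*(a) $\langle z_{i,\xi}:\xi<\kappa\rangle$ is a chain for $D_{S_i}$.*

*(b) If $S\subseteq M$ and some $S$-free graph on $\theta$ has a chain, then $S$ is covered by fewer than $\theta$ of the sets $S_i$.*

*Proof.* Indices and points can be added to a condition freely. The lengths $N_i$ can be increased because every linear order of size $<\theta$ embeds into $D_{S_i}$. This gives (a).

Suppose $p_0$ forces that $\dot S$, a graph $\dot E$ and a chain $\langle\dot z_\alpha:\alpha<\kappa\rangle$ contradict (b). Take $\dot S$, $\dot E$ and each $\dot z_\alpha$ to be nice names of size $\le\theta$. The statements about their values used below are absolute between models with the same $H(\theta)$. By Lemma 4.2, such statements can be forced equivalently in any subframe of $\mathcal F$ that carries the relevant condition and names.

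**Step 1: two isomorphic names.** For each $\alpha$, choose $J_\alpha\subseteq J$, $I_\alpha\subseteq I$ and $K_\alpha\subseteq\kappa$ of size $\le\theta$ that define a subframe $\mathcal F_\alpha$, with all graphs equal to $K_\alpha$, carrying $p_0,\dot S,\dot E,\dot z_\alpha$.

Since $\mu^\theta=\mu$, we may pass to $\kappa$ many $\alpha$ for which these sets form $\Delta$-systems, with roots $J_r,I_r,K_r$. The roots define a subframe $\mathcal R$ carrying $p_0,\dot S,\dot E$. There are at most $2^\theta\le\mu$ isomorphism types of pairs $(\mathcal F_\alpha,\dot z_\alpha)$ over $\mathcal R$, and the sets $K_\alpha\setminus K_r$ are pairwise disjoint. So there are $\alpha<\beta$ with
$$K_r<K_\alpha\setminus K_r<K_\beta\setminus K_r$$
and an isomorphism $\pi:\mathcal F_\alpha\to\mathcal F_\beta$ that fixes $\mathcal R$ and sends $\dot z_\alpha$ to $\dot z_\beta$. Here $\pi$ consists of bijections $J_\alpha\to J_\beta$ and $I_\alpha\to I_\beta$ and an order isomorphism $K_\alpha\to K_\beta$, and it sends $\dot S_i$ to $\dot S_{\pi(i)}$.

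Let $\mathcal E$ be the union of $\mathcal F_\alpha$ and $\mathcal F_\beta$. Its $i$-th graph is $K_\alpha\cup K_\beta$ if $i\in I_r$, is $K_\alpha$ if $i\in I_\alpha\setminus I_r$, and is $K_\beta$ if $i\in I_\beta\setminus I_r$. In $\mathbb P(\mathcal E)$,
$$p_0\Vdash\dot z_\alpha\to^*\dot z_\beta.\tag{2}$$

**Step 2: choosing a tournament.** Choose $p_1\le p_0$ in $\mathbb P(\mathcal E)$ and $N<\theta$ such that
$$p_1\Vdash\forall n\ge N\ \ \dot z_\alpha(n)\to\dot z_\beta(n).\tag{3}$$
The set $I_0=I^{p_1}\cap I_r$ has size $<\theta$. So there are $m\in M$ and $q\le p_1{\restriction}\mathcal R$ in $\mathbb P(\mathcal R)$ with
$$q\Vdash m\in\dot S\setminus\bigcup_{i\in I_0}\dot S_i.$$
Since the $\dot S_i$ are Cohen names, $g^q$ already forces $m\notin\dot S_i$ for $i\in I_0$. Lemma 4.2 gives $p_2\le p_1,q$ in $\mathbb P(\mathcal E)$ with
$$u_i^{p_2}\subseteq K_r\quad\text{for all }i\in I_r\setminus I_0.\tag{4}$$

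**Step 3: a new frame.** Fix an edge $a\to b$ of $T_m$. For each vertex $v$ of $T_m$, take a copy $\mathcal F^v$ of $\mathcal F_\alpha$ and an isomorphism $\sigma_v:\mathcal F_\alpha\to\mathcal F^v$ fixing $\mathcal R$. Make the copies disjoint outside $\mathcal R$, with $\sigma_a=\mathrm{id}$ and $\sigma_b=\pi$.

Define a frame $\mathcal F^*$ by taking the unions of the index sets of the $\mathcal F^v$, with the copied names. An index outside $I_r$ keeps its linear order from the unique $\mathcal F^v$ containing it. For $i\in I_r$ put
$$\Gamma_i^*=K_r+F_i[K_\alpha\setminus K_r],\qquad
F_i=\begin{cases}T_m&\text{if }i\in I_0,\\ T_m\text{ without the edge }a\to b&\text{otherwise.}\end{cases}$$
Here $(v,x)$ is identified with $\sigma_v(x)$.

The condition $p_2$ is good in $\mathbb P(\mathcal F^*)$. Indeed, for $i\in I_0$ its Cohen part forces $m\notin\dot S_i$, and for $i\in I_r\setminus I_0$ we have $F_i\ne T_m$.

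Let $G^*\ni p_2$ be $\mathbb P(\mathcal F^*)$-generic over $V$. It contains $q$ and $p_0$, by (★). By Lemma 4.2 it is generic on every linear subframe. Let $S$, $E$ and $z_v$ be the values of $\dot S$, $\dot E$ and $\sigma_v(\dot z_\alpha)$. Then $E$ is an $S$-free graph and $m\in S$.

**Step 4: $z_v\to^*z_w$ for every edge $v\to w$ of $T_m$.** Let $\mathcal F^{vw}$ be the subframe of $\mathcal F^*$ induced on the union of $\mathcal F^v$ and $\mathcal F^w$.

If $(v,w)\ne(a,b)$, then $\mathcal F^{vw}$ is linear, and $\sigma_v\cup\sigma_w\pi^{-1}$ is an isomorphism $\mathcal E\to\mathcal F^{vw}$. So (2) gives $z_v\to^*z_w$.

For the remaining edge, suppose $n\ge N$, $z_a(n)=k$, $z_b(n)=l$, and $k\not\to l$ in $E$. These three facts are forced by conditions $r_a,r_b,r_0\in G^*$ in the posets of $\mathcal F_\alpha$, $\mathcal F_\beta$ and $\mathcal R$, respectively. Take a common extension of $p_2,r_a,r_b,r_0$ in $G^*$, and let $r$ be its restriction to $\mathcal F^{ab}$.

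The frames $\mathcal F^{ab}$ and $\mathcal E$ differ only in the edges between $K_\alpha\setminus K_r$ and $K_\beta\setminus K_r$ at indices $i\in I_r\setminus I_0$. None of $p_2,r_a,r_b,r_0$ contains both ends of such an edge; for $p_2$ this is (4). By (★), $r$ extends all four conditions in $\mathbb P(\mathcal E)$ as well. This contradicts (3).

Finally, $T_m$ has fewer than $\theta$ edges. So for large $n$, the map $v\mapsto z_v(n)$ sends all edges of $T_m$ to edges of $E$. Since $T_m$ is a tournament, this map is an embedding. But $E$ is $S$-free and $m\in S$, a contradiction. ∎

## 5. The coding theorem

**Theorem 5.1.** *In case (I) or (II), let $\mu$ be regular with $\mu^\theta=\mu$, let $\kappa=\mu^+$, and let $A\subseteq\kappa$. There is a poset $\mathbb Q$ of size $\kappa$ that is ${<}\theta$-directed closed, $\theta^+$-Knaster and $\kappa$-Knaster, such that every $\mathbb Q$-generic extension $V[H]$ contains a set $y\subseteq\kappa$ with the following properties.*

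1. *$y$ is certified from $(\kappa,\theta,\mathfrak A)$, and $\{A\}$ is $\Sigma_1$-definable from these parameters.*
2. *$A,H\in L[y]$, $\mathcal P(\theta)\subseteq L[y]$, and $2^\theta=\kappa$.*
3. *In case (I), $y$ is implicitly definable over $L_\kappa$ without parameters.*

Theorem A is case (I), together with Lemma 2.1. The rest of this section proves Theorem 5.1.

### 5.1. The poset

Todorčević [To] proved that $\mu^+\nrightarrow[\mu^+]^2_{\mu^+}$ for every regular $\mu$. So fix $f:\kappa^2\to\kappa$ such that
$$f[X\times X]=\kappa\quad\text{for every }X\in[\kappa]^\kappa.\tag{5}$$
Since $\kappa^\theta=\kappa$, we may also fix $B\subseteq\kappa$ coding $f$, $A$, our enumeration of $H(\theta)$, and a list of all functions $\theta\to\kappa$.

The *basic symbols* are $\mathsf O$ (binary), $\mathsf F$ (ternary), and $\mathsf A,\mathsf B,\mathsf C_n$ for $n<\theta$ (unary). Whenever $R$ is a $k$-ary symbol and $n<\theta$, let $R^\frown n$ be a new $(k+1)$-ary symbol. We regard the symbols as elements of $L_\theta$. An *atom* is a pair $(R,t)$, where $R$ is $k$-ary and $t\in\kappa^k$. Let $\mathrm{At}$ be the set of atoms.

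A *key* is a triple $(R,\varepsilon,\vec d)$, where $R$ is $k$-ary, $\varepsilon<\theta$ and $\vec d\in({}^\theta2)^k$. Put
$$S(R,\varepsilon,\vec d)=\{m\in M:\ \ell(m)=(R,\varepsilon,\langle d_j{\restriction}n:j<k\rangle)\text{ for some }n<\theta\}.$$
The following holds in every extension preserving $H(\theta)$ and the regularity of $\theta$.

**(K)** If the set of a key is covered by the sets of fewer than $\theta$ keys, then it is one of those keys.

Indeed, otherwise choose $n$ large enough to distinguish it from all of them, and use the surjectivity of $\ell$.

Define a frame $\mathcal F$ as follows. Let $J=\kappa\times\theta$, so that $\mathbb C(J)$ adds pairwise distinct $c_\alpha\in{}^\theta2$ for $\alpha<\kappa$. Write $c_t=\langle c_{t_j}:j<k\rangle$ for $t\in\kappa^k$. Let $I=\mathrm{At}\times\theta$. For $i=((R,t),\varepsilon)$, let $\Gamma_i=(\kappa,<)$ and let $\dot S_i$ name $S(R,\varepsilon,c_t)$. Put $\mathbb P=\mathbb P(\mathcal F)$.

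Each $p\in\mathbb P$ determines a partial function $Y_p:\mathrm{At}\to\theta$, by recursion on symbols.

- On the atoms with symbols $\mathsf O,\mathsf F,\mathsf A,\mathsf B$, it is the characteristic function of $<$, the graph of $f$, $A$ and $B$, respectively.
- $Y_p(\mathsf C_n,\alpha)=g^p(\alpha,n)$, if this is defined.
- $Y_p(R^\frown n,t^\frown\xi)=s^p_{i,\xi}(n)$ where $i=((R,t),Y_p(R,t))$, if all of this is defined.

The third clause stores, at longer atoms, the chain that witnesses the value of $(R,t)$. If $q\le p$, then $Y_q\supseteq Y_p$. Let
$$\mathbb Q=\{p\in\mathbb P:\ Y_p(a)=\varepsilon\text{ for all }(a,\varepsilon)\in I^p\}.$$
This poset has size $\kappa$. It is closed under the unions used in Lemma 4.1, so it has the stated closure and Knaster properties.

**Claim 1.** *Every $\mathbb Q$-generic $H$ has the form $G\cap\mathbb Q$ for some $\mathbb P$-generic $G$ in a further extension.*

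*Proof.* Let $\mathbb P'$ be the set of $p$ such that $Y_p(a)$ is defined for all $(a,\varepsilon)\in I^p$. Given $p$ and an atom $a$, induction on the symbol of $a$ gives $q\le p$ with $Y_q(a)$ defined, such that each new index of $q$ has the form $(a',Y_q(a'))$. Doing this for every atom mentioned in $I^p$ shows that $\mathbb P'$ is dense.

For $p\in\mathbb P'$, obtain $\rho(p)$ by deleting the indices $(a,\varepsilon)$ with $\varepsilon\ne Y_p(a)$. The recursion never consults these indices, so $Y_{\rho(p)}=Y_p$ and $\rho(p)\in\mathbb Q$. The map $\rho$ preserves the order, is the identity on $\mathbb Q$, and satisfies $p\le\rho(p)$.

If $q\le\rho(p)$ in $\mathbb Q$, then $q$ contains none of the deleted indices. Adding them back to $q$ gives $r\le p$ in $\mathbb P'$ with $\rho(r)=q$. So $\rho$ is a projection, and $\rho[G\cap\mathbb P']=G\cap\mathbb Q$ for generic $G$. ∎

Fix such $H$ and $G$. Put
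$$Y=\bigcup_{q\in H}Y_q=\bigcup_{p\in G}Y_p.$$
This is a total function $\mathrm{At}\to\theta$. Let $y\subseteq\kappa$ code $Y\subseteq L_\kappa$ through the canonical bijection $L_\kappa\to\kappa$, which is definable over $L_\kappa$.

For any $Y':\mathrm{At}\to\theta$ and any atom $a=(R,t)$, define
$$c^{Y'}_\alpha(n)=Y'(\mathsf C_n,\alpha),\qquad z^{Y'}_{a,\xi}(n)=Y'(R^\frown n,t^\frown\xi).$$
Then $c^Y_\alpha=c_\alpha$ and $z^Y_{a,\xi}=z_{(a,Y(a)),\xi}$.

### 5.2. The model $L[y]$

Clearly $A,B\in L[y]$. By the choice of $B$, the model $L[y]$ contains $H(\theta)$ with its enumeration, the underlying set of $\mathbb Q$, and every nice $\mathbb Q$-name in $V$ for a subset of $\theta$.

A condition $q\in\mathbb Q$ belongs to $H$ iff $g^q$ agrees with the $c_\alpha$ and the following hold for each $i=(a,\varepsilon)\in I^q$:

- $\varepsilon=Y(a)$, and $s^q_{i,\xi}\subseteq z^Y_{a,\xi}$ for all $\xi\in u_i^q$;
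- for every $n\geq N_i^q$, the map $\xi\mapsto z^Y_{a,\xi}(n)$ embeds $u_i^q$ into $D_{S_i}$.

Necessity is clear. For sufficiency, take $r\in G$ whose data extend those of $q$. Strengthen its Cohen part inside the generic so that it forces the fewer than $\theta$ embedding statements required for $r\le q$.

Thus $H\in L[y]$, and so $\mathcal P(\theta)^{V[H]}\subseteq L[y]$. There are $\kappa$ nice names and $\kappa$ distinct $c_\alpha$, so $2^\theta=\kappa$. This proves part 2.

### 5.3. The test

Let $\Psi(Y')$ be the conjunction of the following statements.

**(i)** $Y':\mathrm{At}\to\theta$, and $Y'$ takes values in $2$ on atoms with basic symbols.

**(ii)** $Y'(\mathsf O,(\alpha,\beta))=1$ iff $\alpha<\beta$. For all $\alpha,\beta$ there is $\gamma$ with $Y'(\mathsf F,(\alpha,\beta,\gamma))=1$.

**(iii)** For each atom $a=(R,t)$, the sequence $\langle z^{Y'}_{a,\xi}:\xi<\kappa\rangle$ is a chain for some $S(R,Y'(a),c_t^{Y'})$-graph.

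For a key $k$, the statement $m\in M\setminus S(k)$ is $\Sigma_1$ by Lemma 3.2. Hence so is the property of being an $S(k)$-graph. Therefore $\Psi$ is equivalent in ZFC to a $\Sigma_1$-formula with parameters $\kappa,\theta,\mathfrak A$. By Theorem 4.3(a), $\Psi(Y)$ holds. It holds in $L[y]$ too, since that model can construct the graphs $D_{S_i}$ with their covers.

It remains to show that $Y$ is the only solution of $\Psi$ in $V[H]$.

**Claim 2.** *Suppose that in $V[H]$ some $S(R,\varepsilon,\vec d)$-graph has a chain. Then $\vec d=c_t$ for a unique $t$, and $\varepsilon=Y(R,t)$.*

*Proof.* Apply Lemma 3.3, Theorem 4.3(b) and (K) in $V[G]$. They give $\vec d=c_t$ for some $t$, which is unique because the $c_\alpha$ are distinct.

Suppose $\varepsilon\ne Y(R,t)$. Let $\mathcal F'$ be $\mathcal F$ without the index $i=((R,t),\varepsilon)$, and let $G'=G\cap\mathbb P(\mathcal F')$. No member of $H$ mentions $i$, so $H=G'\cap\mathbb Q$ and $V[H]\subseteq V[G']$. Now apply Theorem 4.3(b) and (K) to $\mathcal F'$. They show that $(R,\varepsilon,c_t)$ is the key of an index other than $i$. But distinct indices have distinct keys. ∎

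**Claim 3.** *Property (5) holds in $V[H]$.*

*Proof.* Suppose $q$ forces that $\dot X\in[\kappa]^\kappa$ and $\gamma\notin f[\dot X\times\dot X]$. For $\xi<\kappa$, choose distinct $\alpha_\xi$ and conditions $q_\xi\le q$ forcing $\alpha_\xi\in\dot X$. We may assume that the $q_\xi$ are pairwise compatible. By (5) in $V$, some $f(\alpha_\xi,\alpha_\eta)$ equals $\gamma$. A common extension of $q_\xi$ and $q_\eta$ gives a contradiction. ∎

Now let $Y'$ satisfy $\Psi$ in $V[H]$. Apply (iii) and Claim 2 to the atoms $(\mathsf A,\alpha)$. This gives a map $\pi:\kappa\to\kappa$ in $V[H]$ with $c^{Y'}_\alpha=c_{\pi(\alpha)}$. Applying them to an arbitrary atom then gives
$$Y'(R,t)=Y(R,\pi\circ t).$$
By (ii), $\pi$ is strictly increasing and its range is closed under $f$. By Claim 3, $\pi$ is onto. So $\pi$ is the identity, and $Y'=Y$.

Hence $y$ is certified from $(\kappa,\theta,\mathfrak A)$. Since $A=\{\alpha:Y(\mathsf A,\alpha)=1\}$, part 1 follows.

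In case (I), strengthen (iii) by requiring the graph to be $D_S$, where $S=S(R,Y'(a),c^{Y'}_t)$. The function $Y$ is still the unique solution. Since $D_S$ is uniformly arithmetical in $S$, the strengthened test is a parameter-free first-order sentence about $(L_\kappa,\in,Y')$. Translating it through the canonical bijection proves part 3. ∎

## 6. Supercompact cardinals in Imp

We first note that ordinal parameters alone cannot give Theorem B. The argument is the ultrapower argument of [LS].

**Proposition 6.1.** *If $\delta_0<\delta_1<\cdots$ are measurable, then $x=\{\delta_n:n<\omega\}$ is not in the recognizable closure.*

*Proof.* Otherwise $\{x\}$ is $\Sigma_1$-definable from finitely many ordinals. Kunen [K2] proved that each ordinal is moved by the ultrapower embeddings of only finitely many measurable cardinals. So for some $n$, the embedding $j$ given by a normal measure on $\delta_n$ fixes the parameters. Upward absoluteness gives $j(x)=x$. But $\delta_n\notin j(x)$. ∎

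Imp, however, can use its own initial segments as parameters, and case (II) exploits this. For an infinite cardinal $\chi$, let $\mathfrak A_\chi$ be the set of bounded subsets of $\chi$, ordered lexicographically. Equip it with all finitary relations on it that are definable without parameters in $(H(\chi),\in)$, listed by Gödel number. Its size is $2^{<\chi}$.

**Lemma 6.2.** *If I3 fails, then $\mathfrak A_\chi$ is rigid.*

*Proof.* Every element of $H(\chi)$ is coded by a bounded subset of $\chi$, and the decoding is definable in $H(\chi)$. So a map preserving the relations of $\mathfrak A_\chi$ extends to an elementary $j:H(\chi)\to H(\chi)$. If $j$ fixes all ordinals, it fixes all bounded subsets of $\chi$.

Otherwise let $\delta_0$ be its critical point, and let $\delta_{n+1}=j(\delta_n)$. Since $\mathcal P(\delta_0)\subseteq H(\chi)$, the cardinal $\delta_0$ is measurable, and so $V_{\delta_0}\in H(\chi)$. As $H(\chi)$ is closed under subsets, induction gives $j(V_{\delta_n})=V_{\delta_{n+1}}$ and $V_{\delta_n}\prec V_{\delta_{n+1}}$. The restriction of $j$ to $\bigcup_nV_{\delta_n}$ witnesses I3. ∎

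*Proof of Theorem B.* Define an iteration $\langle\mathbb P_\alpha:\alpha\in\mathrm{Ord}\rangle$ with direct limits at inaccessible stages and inverse limits at other limit stages. Simultaneously define cardinals $\chi_\alpha$ and $\theta_\alpha$ of $V[G_\alpha]$ by
$$\chi_0=\omega,\qquad\theta_\alpha=(2^{<\chi_\alpha})^+,\qquad\chi_{\alpha+1}=\theta_\alpha^+,\qquad\chi_\alpha=\sup_{\beta<\alpha}\chi_\beta\ \text{ for limit }\alpha.$$

At stage $\alpha$, first add a Cohen subset of $\theta_\alpha$. This preserves $H(\theta_\alpha)$ and forces $2^{<\theta_\alpha}=\theta_\alpha$. By Lemma 6.2, we are then in case (II) for $\theta_\alpha$ and $\mathfrak A_{\chi_\alpha}$. In this model let $\kappa_\alpha=(2^{\theta_\alpha})^{++}$. Force with the lottery sum of all the posets $\mathbb Q$ constructed in Section 5 for these data and $A=\emptyset$. The lottery sum removes the dependence on the choices of $f$, $B$ and the enumeration. Let $y_\alpha$ be the certified set that is added.

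Stage $\alpha$ is ${<}\theta_\alpha$-directed closed. Both $\mathbb P_\alpha$ and $\theta_\alpha$ are smaller than every inaccessible above $\alpha$. So the usual factor lemma [Ba] shows that the iteration from stage $\alpha$ on is ${<}\theta_\alpha$-directed closed in $V[G_\alpha]$. In particular, the final model $V[G]$ satisfies ZFC and has the same $H(\chi_\alpha)$ as $V[G_\alpha]$.

Stage $\alpha$ forces $2^{\theta_\alpha}=\kappa_\alpha$, so $\theta_{\alpha+1}=\kappa_\alpha^+$. Later stages therefore do not change $H(\kappa_\alpha^+)$. By $\Sigma_1$-reflection, $y_\alpha$ remains certified in $V[G]$.

*$V=\mathrm{Imp}$ holds in $V[G]$.* We show by induction that $H(\chi_\alpha)\subseteq\mathrm{Imp}$. The cases $\alpha=0$ and $\alpha$ limit are immediate. If $H(\chi_\alpha)\subseteq\mathrm{Imp}$, then Imp computes $H(\chi_\alpha)$ correctly, so $\mathfrak A_{\chi_\alpha}\in\mathrm{Imp}$. By Lemma 2.1,
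$$\mathcal P(\theta_\alpha)\subseteq L[y_\alpha]\subseteq\mathrm{Imp}.$$
Hence $H(\chi_{\alpha+1})\subseteq\mathrm{Imp}$.

*Supercompactness is preserved.* This is Silver's master condition argument. Let $\delta$ be supercompact, let $\nu\ge\delta$, and choose a limit $\alpha>\nu$. In $V[G_\alpha]$, the cardinal $\chi_\alpha>\nu$ is a strong limit. By closure of the tail, it suffices to find a normal fine measure on $\mathcal P_\delta(\nu)$ in $V[G_\alpha]$.

Take $\eta$ much larger than the rank of $\mathbb P_{\alpha+1}$. Take $j:V\to N$ with critical point $\delta$, with $j(\delta)>\eta$ and ${}^\eta N\subseteq N$. The iteration is defined locally and without parameters, so $j(\mathbb P_\delta)$ factors as $\mathbb P_\alpha*\dot{\mathbb R}$. Force with $\mathbb R$ over $V[G_\alpha]$, and lift $j$ to $V[G_\delta]$.

The pointwise image of $G_{[\delta,\alpha)}$ belongs to $N[j(G_\delta)]$. It is a directed set of size $<j(\delta)$ in the ${<}j(\delta)$-directed closed poset $j(\mathbb P_{[\delta,\alpha)})$. Force below a lower bound of it, and lift $j$ to $V[G_\alpha]$.

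The two-step forcing just used is ${<}\theta_\alpha$-closed in $N[G_\alpha]$. It is so in $V[G_\alpha]$ too, since $N[G_\alpha]$ is closed under $\eta$-sequences there. The measure derived from $j[\nu]$ is a subset of a set of size $<\chi_\alpha$ in $V[G_\alpha]$. It therefore belongs to $V[G_\alpha]$.

*The consistency statement.* Start with a model containing a supercompact cardinal. By passing to a transitive model of least height if necessary, assume that it has no transitive set model of ZFC with a supercompact cardinal. By Lévy–Shoenfield absoluteness, no forcing extension has one either. I3 yields such a transitive model, so I3 fails in every set-forcing extension. ∎

## 7. A good $\Sigma_1(\omega_2)$-wellordering

We first obtain an enumeration of $\mathcal P(\kappa)$ that is definable from a parameter, using a variant of Lücke's tree coding [Lü]. Theorem 5.1 then removes the parameter.

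**Lemma 7.1.** *Let $\kappa=\kappa^{<\kappa}$ be uncountable with $2^\kappa=\kappa^+$. There is a ${<}\kappa$-closed $\kappa^+$-cc poset of size $\kappa^+$ that adds a tree $\mathcal T\subseteq{}^{<\kappa}2$ and a surjection $e$ from $\kappa^+$ onto the $\mathcal P(\kappa)$ of the extension. The graph of $e$ is $\Sigma_1(\kappa,\mathcal T)$-definable in every further extension in which $\mathcal T$ has no new cofinal branch.*

*Proof.* Let $\mathbb K$ be the set of triples $(\delta,t,h)$ such that $\delta<\kappa$, $t\subseteq{}^{\le\delta}2$ is a tree of size $<\kappa$, and $h$ is a nonempty partial function of size $<\kappa$ from $\kappa^+$ to $t\cap{}^\delta2$. Enumerate $[\kappa\times\mathbb K]^{\le\kappa}$ as $\langle\tau_\gamma:\gamma<\kappa^+\rangle$.

Recursively choose $w_\gamma\in{}^\kappa2$ coding $\langle\tau_\beta,w_\beta:\beta<\gamma\rangle$, with each bit of the code repeated cofinally often. Any function eventually equal to $w_\gamma$ then determines this sequence in a $\Delta_1(\kappa)$ way. In particular, no two of the $w_\gamma$ are eventually equal.

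Let $(\delta',t',h')\le(\delta,t,h)$ iff $\delta'\ge\delta$, $t'\cap{}^{\le\delta}2=t$, and
$$h'(\gamma)=h(\gamma)\cup w_\gamma{\restriction}[\delta,\delta')\quad\text{for all }\gamma\in\mathrm{dom}(h).$$
A descending sequence of length $<\kappa$ has a canonical lower bound. Take unions and, if the heights do not stabilize, let the new top level consist just of the limit values $h(\gamma)$. The $\Delta$-system lemma gives the $\kappa^+$-cc.

A generic $G$ yields a tree $\mathcal T$ and cofinal branches $b_\gamma$ for $\gamma<\kappa^+$, with $b_\gamma$ eventually equal to $w_\gamma$. There are no other cofinal branches. For suppose $p_0$ forces that $\dot b$ is another one. Build a descending sequence $\langle p_n:n<\omega\rangle$ with increasing heights, such that $p_{n+1}$ forces $\dot b$ to differ below the height of $p_{n+1}$ from each $b_\gamma$ mentioned in $p_n$. The canonical lower bound forces that $\dot b$ misses its top level, a contradiction.

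A condition $(\delta,t,h)$ belongs to $G$ iff
$$t=\mathcal T\cap{}^{\le\delta}2\quad\text{and}\quad b_\beta=h(\beta)\cup w_\beta{\restriction}[\delta,\kappa)\text{ for all }\beta\in\mathrm{dom}(h).\tag{6}$$
Put $e(\gamma)=\{\xi:\exists p\in G\ (\xi,p)\in\tau_\gamma\}$. By the chain condition, $e$ is onto $\mathcal P(\kappa)$.

Now $e(\gamma)=x$ iff there are

- a cofinal branch of $\mathcal T$ coding a sequence $\langle\tau_\beta,w_\beta:\beta<\eta\rangle$, where $\eta$ exceeds $\gamma$ and all indices mentioned in $\tau_\gamma$, and
- a sequence $\langle b_\beta:\beta<\eta\rangle$ of cofinal branches of $\mathcal T$, with $b_\beta$ eventually equal to $w_\beta$,

such that $x$ is the value of $\tau_\gamma$ computed using (6). This is a $\Sigma_1(\kappa,\mathcal T)$ condition. It remains correct as long as $\mathcal T$ gains no cofinal branch. ∎

*Proof of Theorem C.* Let $\kappa=\omega_2$, and let $V_1$ be an extension given by Lemma 7.1. It satisfies CH. In $V_1$, apply Theorem 5.1 in case (I), with $\mu=\omega_1$ and with $A$ coding $\mathcal T$. In the resulting model $V_1[H]$, both $\{y\}$ and $\{\mathcal T\}$ are $\Sigma_1(\kappa)$-definable.

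The tree gains no cofinal branch. Suppose $q$ forces that $\dot b$ is a new one, and choose $q_\xi\le q$ deciding $\dot b{\restriction}\xi$ for $\xi<\kappa$. Some $\kappa$ of these are pairwise compatible, and the values they decide cohere to a branch $b\in V_1$. By the chain condition, some extension of $q$ forces that unboundedly many of these $q_\xi$ lie in $H$. It forces $\dot b=b$, a contradiction. Thus $e$ is $\Sigma_1(\kappa)$-definable in $V_1[H]$.

Each $x\subseteq\kappa$ in $V_1[H]$ has a name coded by some $e(\gamma)$. Since $H\in L[y]$, condensation gives $x\in L_{\kappa^+}[e(\gamma),y]$. For $\gamma,\eta<\kappa^+$, let $e'(\langle\gamma,\eta\rangle)$ be the intersection of $\kappa$ with the $\eta$-th element of $L[e(\gamma),y]$, using Gödel pairing. Then $e':\kappa^+\to\mathcal P(\kappa)$ is a $\Sigma_1(\kappa)$-definable surjection.

Order $\mathcal P(\kappa)$ by first appearance in $e'$. The proper initial segments are exactly the sets $e'[\zeta]$ for $\zeta<\kappa^+$, and these form a $\Sigma_1(\kappa)$-definable family.

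The cardinal arithmetic hypothesis can be arranged by small forcing. So the last assertion of the theorem follows from the Lévy–Solovay theorem. ∎
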